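\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ee{{\mathbf e}}
\def\hh{{\mathbf h}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\ggoth{{\mathfrak g}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ex}{ex}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{A short proof of Yu's theorem on distinguished nilpotent pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that the positive quadrant of the centralizer of a distinguished
nilpotent pair in a classical simple Lie algebra has dimension at least the
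rank, and found all cases of equality. He thereby showed that such pairs are
wonderful in types A, B and C, and determined which ones are wonderful in
type D. We give a short proof of these statements. A lower bound valid for
every bigraded module, together with an upper bound for the endomorphisms of
one skew diagram, replaces both the construction of a basis of the
centralizer and the inductions used to count it.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\ggoth$ be a semisimple Lie algebra over an algebraically closed field
$\K$ of characteristic zero. V.~Ginzburg \cite{G} extended part of the theory
of nilpotent orbits to nilpotent pairs. These are the commuting pairs
$\ee=(e_1,e_2)$ in $\ggoth$ which admit a commuting semisimple pair
$\hh=(h_1,h_2)$, with rational eigenvalues, such that
$[h_i,e_j]=\delta_{i,j}e_j$. The eigenspaces of $\hh$ give a $\Q^2$-grading of
$\ggoth$ and of the centralizer $Z(\ee)$. The pair $\ee$ is distinguished when
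$Z(\ee)$ has no non-zero semisimple element and $\ggoth_{0,0}$ is a Cartan
subalgebra. In the classical simple Lie algebras, A.~Elashvili and
D.~Panyushev \cite{EP} classified these pairs by means of skew diagrams.

Panyushev \cite{P} introduced wonderful pairs, showed that they form finitely
many conjugacy classes, and conjectured that they include all distinguished
pairs. R.~Yu settled the classical case \cite[Theorem 5.1 and Corollary 5.3]{Y}.
He showed that the part $Z_+(\ee)$ of the centralizer lying in the positive
quadrant has dimension at least $\rank\ggoth$, listed the cases of equality,
and found that the conjecture holds in types A, B and C but fails for an
explicit family in type D. His proof constructs a basis of $Z(\ee)$ type by
type, and then counts its elements by two inductions on skew diagrams. The
second induction, for centrally symmetric diagrams, goes through three
auxiliary lemmas and eight cases, five of which split according to parity.

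We prove the same result without a basis and without induction. To a bigraded
space $M$ on which $e_1$ and $e_2$ act, we attach an integer, its excess,
which for $M=\ggoth$ is $\dim Z_+(\ee)-\rank\ggoth$. The excess is additive
and never negative. If $U$ is the space defined by one skew diagram, then an
element of the positive quadrant of the centralizer in $\End U$ is determined
by one matrix entry for each box, so $\End U$ has excess zero. Its direct
summands $\mathfrak{sl}(U)$, $\mathfrak{so}(U)$ and $\mathfrak{sp}(U)$ then
have excess zero too, with no further counting. There remain only the blocks
which join two different diagrams. The one result we quote is the
classification of \cite{EP}, in terms of which the theorem is stated.

Several ingredients have predecessors. For $M=\ggoth$, the lower bound appears
in \cite[Section 2]{P}, where it comes from the limits of Cartan subalgebras
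used in \cite{G}. The passage to summands is close to Panyushev's remark that a
wonderful pair stays wonderful in a semisimple subalgebra containing it
\cite[Lemma 2.5]{P}. The upper bound adapts the sliding of arrows by which
M.~Haiman \cite{H} bounds the cotangent spaces of the Hilbert scheme of the
plane. For blocks joining two diagrams we use the same elements as Yu, written
as tensors. What we add is the upper bound for skew diagrams, and the
observation that it suffices for all four types.

Section 1 fixes the notation and states the classification. The lower bound is
proved in Section 2, and the blocks are treated in Section 3. Yu's theorem is
deduced in Section 4. Section 5, which is not needed for the proof, recovers
his basis of the centralizer. We do not treat the other subject of \cite{Y},
almost principal pairs.

\section{Generalities on skew diagrams and distinguished pairs}

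Put $\eps_1=(1,0)$ and $\eps_2=(0,1)$. For $a,b\in\Q^2$, we write $a\leq b$ if
both coordinates of $b-a$ are non-negative.

\begin{Definition}
A {\bf skew diagram} is a non-empty finite subset $\Gamma$ of $\Q^2$ such that
\begin{itemize}
\item[i)] any two points of $\Gamma$ are joined by a path in $\Gamma$ with
steps $\pm\eps_1,\pm\eps_2$;
\item[ii)] if $a$ and $a+\eps_1+\eps_2$ lie in $\Gamma$, then so do
$a+\eps_1$ and $a+\eps_2$.
\end{itemize}
Its points are called boxes; they lie in one coset of $\Z^2$. A box $a$ is a
{\bf northeast corner} if neither $a+\eps_1$ nor $a+\eps_2$ is a box. We call
$\Gamma$ {\bf centrally symmetric} if $\Gamma=-\Gamma$.
\end{Definition}

The definition is equivalent to the usual one for connected skew shapes,
because of the following convexity property.

\begin{Lemma}\label{convex}
If $a\leq b$ are boxes of a skew diagram $\Gamma$, then $\Gamma$ contains
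every $c\in a+\Z^2$ with $a\leq c\leq b$.
\end{Lemma}
\begin{proof}
Take a shortest path from $a$ to $b$ in $\Gamma$. By ii), consecutive steps
$\eps_1,\eps_2$ can be interchanged without leaving $\Gamma$, and so can
$-\eps_1,-\eps_2$. Suppose the path has two opposite steps, and choose them as
close together as possible. The steps between them are then all equal, and one
of the two can be moved across these to cancel the other, a contradiction. So
the only steps are $\eps_1$ and $\eps_2$, and some rearrangement of them passes
through $c$.
\end{proof}

\begin{Definition}
A {\bf module} is a finite-dimensional graded space
$M=\bigoplus_{d\in\Q^2}M_d$ with commuting operators $e_1,e_2$ of degrees
$\eps_1,\eps_2$. We set
$$
Z(M)=\ker e_1\cap\ker e_2,\qquad Z_d(M)=Z(M)\cap M_d,\qquad
Z_+(M)=\bigoplus_{d\geq 0}Z_d(M).
$$
A module has {\bf shape} $\Gamma$ if it has a basis $(v_a)_{a\in\Gamma}$, with
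$v_a$ of degree $a$, such that $e_sv_a$ is a non-zero multiple of
$v_{a+\eps_s}$ whenever $a$ and $a+\eps_s$ are boxes.
\end{Definition}

Submodules and isomorphisms are understood to be graded. Tensor products,
duals and $\End M$ are formed as for representations of a Lie algebra. Thus
$e_s(u\otimes v)=e_su\otimes v+u\otimes e_sv$, and $e_s$ acts on $\End M$ by
commutator.

A nilpotent pair $\ee$ and an associated pair $\hh$ turn each
finite-dimensional representation of $\ggoth$ into a module. We write
$Z_d(\ee)$ and $Z_+(\ee)$ for $Z_d(\ggoth)$ and $Z_+(\ggoth)$. When $\ee$ is
distinguished, $\hh$ is unique up to conjugation by the centralizer of $\ee$
\cite[Section 5]{G}, so the choice of $\hh$ does not matter. We use the
classification in the following form, with the diagrams numbered as in
\cite[Theorem 1.5]{Y}.

\begin{Theorem}[{\cite[Sections 2 and 3]{EP}}]\label{class}
Let $\ee$ be a distinguished nilpotent pair in a classical simple Lie algebra
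$\ggoth$ with natural representation $V$. In type A, the module $V$ has the
shape of a skew diagram with barycentre $0$. In the other types, $V$ is an
orthogonal direct sum of submodules $V_k$ whose shapes $\Gamma^k$ are centrally
symmetric skew diagrams, as follows.
\begin{itemize}
\item[{\bf B.}] $\Gamma^1\subset\Z^2$ and
$\Gamma^2\subset\Z^2+(\frac12,\frac12)$, where $\Gamma^2$ may be absent.
\item[{\bf C.}] $\Gamma^1\subset\Z^2+(0,\frac12)$ and
$\Gamma^2\subset\Z^2+(\frac12,0)$, where one of the two may be absent.
\item[{\bf D.}] $\Gamma^1\subset\Z^2+(\frac12,\frac12)$, and
$\Gamma^2,\Gamma^3\subset\Z^2$ with
$\Gamma^2\cap\Gamma^3=\{0\}\neq\Gamma^3$. Either $\Gamma^1$, or both of
$\Gamma^2$ and $\Gamma^3$, may be absent.
\end{itemize}
Every such family of diagrams, with $\dim V$ boxes in all, comes from a
distinguished pair.
\end{Theorem}

\section{The excess of a module}

\begin{Definition}
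The {\bf excess} of a module $M$ is
$$
\ex(M)=\dim Z_+(M)-\dim M_0.
$$
\end{Definition}

The excess is additive on direct sums. For a distinguished pair, $\ggoth_0$ is
a Cartan subalgebra, so $\ex(\ggoth)=\dim Z_+(\ee)-\rank\ggoth$.

\begin{Lemma}\label{lower}
Every module $M$ satisfies $\ex(M)\geq 0$.
\end{Lemma}
\begin{proof}
For all integers $p,q\geq0$, choose a linear projection $\pi_{p,q}$ of
$M_{(p,q)}$ onto $Z_{(p,q)}(M)$, and consider the linear map
$$
M_0\longrightarrow Z_+(M),\qquad
m\longmapsto\sum_{p,q\geq0}\pi_{p,q}(e_1^pe_2^qm).
$$
Given $m\neq0$, take $p,q$ with $e_1^pe_2^qm\neq0$ and $p+q$ maximal. This
vector is killed by $e_1$ and $e_2$, so it is the component of degree $(p,q)$
of the image of $m$. Hence the map is injective.
\end{proof}

Additivity now gives:

\begin{Corollary}\label{summand}
A direct summand of a module of excess zero has excess zero.
\end{Corollary}

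\section{The positive quadrant for one and for two skew diagrams}

We begin with a single diagram. The next proposition and Corollary
\ref{summand} take the place of Theorems 2.9, 3.2 and 3.5 of \cite{Y}.

\begin{Proposition}\label{one}
If $U$ has the shape of a skew diagram $\Gamma$, then $\ex(\End U)=0$.
\end{Proposition}
\begin{proof}
The space $(\End U)_0$ consists of the diagonal matrices. By Lemma
\ref{lower}, it is therefore enough to prove that
$\dim Z_+(\End U)\leq\Card\Gamma$.

For $x\in\End U$, let $x(a,b)$ be the coefficient of $v_b$ in $xv_a$, with
$x(a,b)=0$ unless $a,b\in\Gamma$. For a box $c$, let $w(c)$ be the leftmost box
of its row and $n(c)$ the top box of its column. We claim that the linear map
$$
Z_+(\End U)\longrightarrow\K^\Gamma,\qquad
x\longmapsto\bigl(x(w(c),n(c))\bigr)_{c\in\Gamma}
$$
is injective.

Let $x\in Z_+(\End U)$ be non-zero. Comparing the coefficients of $v_b$ in
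$xe_sv_a=e_sxv_a$ gives
\begin{equation}\label{slide}
x(a+\eps_s,b)\neq0\iff x(a,b-\eps_s)\neq0\qquad(a,b\in\Gamma).
\end{equation}
Among the non-zero entries $x(a,b)$, choose one for which $a=(i,j)$ has $j-i$
maximal. If $a-\eps_1$ were a box, then \eqref{slide} would give
$x(a-\eps_1,b-\eps_1)\neq0$. If $b+\eps_2$ were a box, it would give
$x(a+\eps_2,b+\eps_2)\neq0$. Both contradict the choice of $a$. Rows and
columns have no gaps by Lemma \ref{convex}, so $a$ is the leftmost box of its
row and $b$ is the top box of its column.

Now $a\leq b$, since $x$ lies in the positive quadrant. By Lemma \ref{convex},
the row of $a$ and the column of $b$ meet in a box $c$ of $\Gamma$. Then
$x(w(c),n(c))=x(a,b)\neq0$, which proves the claim.
\end{proof}

\begin{Example}\label{seven}
The map in this proof is thus bijective, so the degrees of $Z_+(\End U)$,
counted with multiplicity, are the vectors $n(c)-w(c)$. In the following
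diagram, each box $c$ is marked with this vector.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\cline{1-2}
(0,0)&(1,0)&\multicolumn{1}{c}{}\\
\hline
(0,1)&(1,1)&(2,0)\\
\hline
\multicolumn{1}{c|}{}&(0,2)&(1,1)\\
\cline{2-3}
\end{array}
$$
\end{Example}

For the rest of this section, $U$ and $U'$ are modules whose shapes $\Gamma$
and $\Gamma'$ are centrally symmetric skew diagrams. We denote their bases by
$(v_a)$ and $(v'_b)$.

\begin{Proposition}\label{different}
If $\Gamma$ and $\Gamma'$ lie in different cosets of $\Z^2$, then no degree of
$U\otimes U'$ lies in $\Z^2$, and $\ex(U\otimes U')\geq1$.
\end{Proposition}
\begin{proof}
The first assertion holds because $\Gamma+\Gamma'=\Gamma-\Gamma'$. In
particular, $(U\otimes U')_0=0$.

Suppose that $\Gamma$ has no box $\geq0$. By symmetry it has no box $\leq0$, so
each box has one positive and one negative coordinate. A step changes only one
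coordinate, and so must preserve the signs of both. Then no box $a$ can be
joined to $-a$, which is absurd. Hence $\Gamma$ has boxes $\geq0$, and a
maximal one $a$ is a northeast corner. Likewise $\Gamma'$ has a northeast
corner $b\geq0$, and $v_a\otimes v'_b$ lies in $Z_+(U\otimes U')$.
\end{proof}

\begin{Proposition}\label{same}
Suppose that $\Gamma\cap\Gamma'=\{0\}\neq\Gamma'$. Then $\ex(U\otimes U')=0$ if
and only if one of the following holds:
\begin{itemize}
\item[a)] $\Gamma=\{0\}$, and $\Gamma'$ has exactly one northeast corner
$\geq0$;
\item[b)] $\Gamma$ and $\Gamma'$ are both rectangles.
\end{itemize}
\end{Proposition}
\begin{proof}
The space $(U\otimes U')_0$ is spanned by $v_0\otimes v'_0$, so we must decide
when $\dim Z_+(U\otimes U')=1$.

If $\Gamma=\{0\}$, then $U\otimes U'\simeq U'$, and $Z_+(U')$ is spanned by the
$v'_b$ with $b\geq0$ a northeast corner. This gives condition a), of which b)
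is here a special case.

Now let $\Gamma\neq\{0\}$. Being connected and centrally symmetric, each
diagram contains $\eps_1$ or $\eps_2$. They share neither, so after exchanging
the diagrams if necessary, $\eps_1\in\Gamma\setminus\Gamma'$ and
$\eps_2\in\Gamma'\setminus\Gamma$. By Lemma \ref{convex}, there are $p,q\geq1$
such that
\begin{equation}\label{axes}
\begin{aligned}
\{a\in\Gamma\mid a\geq0\}&=\{(0,0),(1,0),\dots,(p,0)\},\\
\{b\in\Gamma'\mid b\geq0\}&=\{(0,0),(0,1),\dots,(0,q)\}.
\end{aligned}
\end{equation}
Thus $v_{(p,0)}\otimes v'_{(0,q)}$ is an element of $Z_+(U\otimes U')$ of
degree $(p,q)$. Moreover, b) holds exactly when $\Gamma$ is a single row and
$\Gamma'$ is a single column. In that case $e_1$ acts only on the first factor
and $e_2$ only on the second, so $Z(U\otimes U')$ is the line spanned by this
element.

Suppose that b) fails. Exchanging both the diagrams and the coordinates if
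necessary, we may assume that $\Gamma$ is not a single row. It then meets the
row of ordinate $-1$; let $(r,-1)$ be the rightmost box there. We have
$r\geq0$, for otherwise Lemma \ref{convex}, applied to $(r,-1)\leq0$, would put
$-\eps_2$ in $\Gamma$. Set $y=v_{(r,-1)}$ and $y'=v'_{(0,q-1)}$. By the choice
of $r$ and by \eqref{axes}, both $y$ and $y'$ are killed by $e_1$ and by
$e_2^2$. Hence
$$
y\otimes e_2y'-e_2y\otimes y'
$$
is killed by $e_1$ and $e_2$. This tensor is non-zero because $e_2y'\neq0$. Its
degree $(r,q-1)$ is $\geq0$ and differs from $(p,q)$, so
$\dim Z_+(U\otimes U')\geq2$.
\end{proof}

In \cite[Theorem 3.9]{Y}, condition a) is phrased with southwest corners
$\leq0$. The two forms are equivalent by central symmetry.

\section{Yu's theorem and Panyushev's conjecture}

Let $\ee$ be a distinguished nilpotent pair in a classical simple Lie algebra
$\ggoth$, with the notation of Theorem \ref{class}. The following is
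\cite[Theorem 5.1]{Y}.

\begin{Theorem}\label{main}
We have $\dim Z_+(\ee)\geq\rank\ggoth$, with equality in exactly the following
cases:
\begin{itemize}
\item[i)] $\ggoth$ is of type A;
\item[ii)] $\ggoth$ is of type B, C or D, and only one diagram is present;
\item[iii)] $\ggoth$ is of type D, the diagram $\Gamma^1$ is absent, and
$(\Gamma^2,\Gamma^3)$ satisfies a) or b) of Proposition \ref{same}.
\end{itemize}
\end{Theorem}
\begin{proof}
The inequality is Lemma \ref{lower}. In type A, $\ggoth$ is a direct summand of
$\End V$, so $\ex(\ggoth)=0$ by Proposition \ref{one} and Corollary
\ref{summand}.

In the other types, write $T$ for the exterior square if $\ggoth$ is
orthogonal, and for the symmetric square if $\ggoth$ is symplectic. The
invariant form gives isomorphisms of modules
\begin{equation}\label{blocks}
\ggoth\simeq T(V)\simeq\bigoplus_kT(V_k)\oplus\bigoplus_{k<l}V_k\otimes V_l.
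\end{equation}
The form is non-degenerate on $V_k$, so $T(V_k)$ is a direct summand of
$V_k\otimes V_k\simeq\End V_k$. By Proposition \ref{one} and Corollary
\ref{summand}, it has excess zero. Therefore
\begin{equation}\label{formula}
\dim Z_+(\ee)-\rank\ggoth=\sum_{k<l}\ex(V_k\otimes V_l),
\end{equation}
and every term of this sum is non-negative. By Proposition \ref{different},
the sum can vanish only if all the diagrams present lie in the same coset of
$\Z^2$. By Theorem \ref{class}, either there is then one diagram and the sum is
empty, or $\ggoth$ is of type D and the diagrams are $\Gamma^2$ and $\Gamma^3$.
Proposition \ref{same} settles this last case.
\end{proof}

\begin{Definition}[{\cite{P}, in the form of \cite[Definition 5.2]{Y}}]
The distinguished pair $\ee$ is {\bf wonderful} if the sum of the spaces
$Z_d(\ee)$, over $d\in\Z^2$ with $d\geq0$, has dimension $\rank\ggoth$.
\end{Definition}

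We obtain \cite[Corollary 5.3]{Y}, where the case in which $\Gamma^2$ and
$\Gamma^3$ are absent is left implicit.

\begin{Corollary}\label{wonderful}
In types A, B and C, every distinguished nilpotent pair is wonderful. In type
D, a distinguished pair is wonderful if and only if $\Gamma^2$ and $\Gamma^3$
are absent or satisfy a) or b) of Proposition \ref{same}.
\end{Corollary}
\begin{proof}
The pair is wonderful exactly when the summand
$\ggoth_{\mathrm{int}}=\bigoplus_{d\in\Z^2}\ggoth_d$ has excess zero. In type
A, this follows from $\ex(\ggoth)=0$. In the other types, \eqref{blocks} and
Proposition \ref{different} show that $\ggoth_{\mathrm{int}}$ is the sum of the
$T(V_k)$, which have excess zero, and of those $V_k\otimes V_l$ whose two
diagrams lie in the same coset. The only block of the second kind is
$V_2\otimes V_3$ in type D, and Proposition \ref{same} applies to it.
\end{proof}

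\begin{Example}
In type $D_4$, let $\Gamma^1$ be absent, let $\Gamma^2=\{0\}$, and let
$\Gamma^3$ be the diagram of Example \ref{seven}, centred at $0$. Its northeast
corners are $\eps_1$ and $\eps_2$, so $\ex(V_2\otimes V_3)=1$. By
\eqref{formula}, $\dim Z_+(\ee)=5$, and by Corollary \ref{wonderful} the pair
is not wonderful.
\end{Example}

\section{Description of the whole centralizer}

The decomposition \eqref{blocks} also yields the basis of $Z(\ee)$ found by
Ginzburg in type A \cite[Section 5]{G} and by Yu in general
\cite[Theorem 2.9]{Y}. The idea is theirs; the use of tensors only removes the
separate verifications for each type.

In a module of shape $\Gamma$, we may assume that $e_sv_a=v_{a+\eps_s}$
whenever $a$ and $a+\eps_s$ are boxes. Indeed, we first rescale along each row
to arrange this for $e_1$. Since $e_1$ and $e_2$ commute, the coefficients of
$e_2$ between two consecutive rows are then all equal, and we make them $1$ by
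rescaling whole rows.

Let $U,U'$ be normalized in this way, with shapes arbitrary skew diagrams
$\Gamma,\Gamma'$. Call $C\subset\Gamma$ {\bf closed} in $\Gamma$ if $a\in C$
and $a+\eps_s\in\Gamma$ imply $a+\eps_s\in C$. Let $\E_d(\Gamma,\Gamma')$ be
the set of non-empty connected $C$ such that $C$ is a closed subset of
$\Gamma$ and $d-C$ is a closed subset of $\Gamma'$. Fix a chessboard colouring
$\chi:\Gamma\to\{\pm1\}$.

\begin{Proposition}\label{basis}
The tensors $z_C=\sum_{a\in C}\chi(a)\,v_a\otimes v'_{d-a}$, for
$C\in\E_d(\Gamma,\Gamma')$, form a basis of $Z_d(U\otimes U')$.
\end{Proposition}
\begin{proof}
A tensor of degree $d$ has the form $\sum\lambda_av_a\otimes v'_{d-a}$, with
$\lambda$ zero outside $D=\Gamma\cap(d-\Gamma')$. It lies in $Z(U\otimes U')$
if and only if
$$
\lambda_a+\lambda_{a+\eps_s}=0\quad\text{whenever }a+\eps_s\in\Gamma
\text{ and }d-a\in\Gamma'.
$$
The equations with both $a$ and $a+\eps_s$ in $D$ say that $\lambda$ is
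proportional to $\chi$ on each connected component $C$ of $D$. The remaining
equations say that $\lambda$ vanishes on $C$ if $C$ is not closed in $\Gamma$
or $d-C$ is not closed in $\Gamma'$. Finally, each member of
$\E_d(\Gamma,\Gamma')$ is a component of $D$, because the two closure
conditions force it to contain all its neighbours in $D$.
\end{proof}

In type A, if $V$ has shape $\Gamma$, then $V^*$ has shape $-\Gamma$, and
$\ggoth_d\simeq(V\otimes V^*)_d$ for $d\neq0$. In the other types, the
proposition describes the blocks $V_k\otimes V_l$ of \eqref{blocks}, and it
remains to consider $T(V_k)$. Let $d=(p,q)\in\Z^2$. For $(i,j)\in\Gamma^k$, the
integer $2(i+j)$ is even in types B and D and odd in type C. Exchanging the
factors of $V_k\otimes V_k$ therefore sends $z_C$ to $(-1)^{p+q}z_{d-C}$ in
types B and D, and to $-(-1)^{p+q}z_{d-C}$ in type C. So $z_C$ projects to zero
in $T(V_k)$ exactly when $C=d-C$ and $p+q$ is even. We have proved:

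\begin{Theorem}
Let $d=(p,q)\neq0$. In type A, $Z_d(\ee)$ has a basis indexed by
$\E_d(\Gamma,-\Gamma)$. In the other types, it has a basis indexed by the sets
$\E_d(\Gamma^k,\Gamma^l)$ for $k<l$, together with the unordered pairs
$\{C,d-C\}$ in each $\E_d(\Gamma^k,\Gamma^k)$, where $C=d-C$ is allowed only
when $p+q$ is odd.
\end{Theorem}

The skew subdiagrams used as indices in \cite{Y} are $C-d$ in type A, and $-C$
and $C-d$ in the other types.

\medskip
\noindent{\small Statements and sections of \cite{EP,G,P,Y} are numbered as in
the arXiv versions.}

\end{document}
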